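# Optimal Monte Carlo weights for subtracted jet cross sections at NNLO QCD accuracy and beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

NNLO event generators such as NNLOJET control large weights with a technical cut and with outlier rejection. We prove that neither is needed for a convergent local subtraction with standard cuts and the usual pole counting. At N$^k$LO, one sampling density, common to all observables, gives unbiased weights with all moments finite, and we determine exactly how slowly these moments can grow. For products of antenna functions and tree-level matrix elements, we give the generator in closed form at any multiplicity, for electron–positron, lepton–hadron and hadron–hadron collisions.

## 1 Introduction

Precision studies at colliders compare measured distributions with fixed-order QCD predictions in the same fiducial region. These predictions are Monte Carlo integrals in which the infrared singularities of real radiation are cancelled by subtraction terms. The NNLOJET code [1] computes them at next-to-next-to-leading order (NNLO) with the antenna method [2–4].

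An event and its counter-events have slightly different kinematics and can fall into different histogram bins. This mis-binning produces rare, very large weights. NNLOJET discards points with an invariant below a technical cut, trims outlying runs, and forms a weighted average of the remaining runs [1,5]. Each step can bias the result, and the bias is assessed by varying its parameters.

Several recent methods reduce the fluctuations. They use normalizing flows [6], neural control variates [7], expansions in orthogonal functions [8], smearing at the price of a controlled bias [9], or damping of spurious singularities in the counterterms [10]. To our knowledge, there is no proof of finite variance for unbiased binned weights beyond NLO, and no limit is known on how light their tails can be.

In this work we address both questions. Write $\|W\|_p=(\mathbb E|W|^p)^{1/p}$ for a weight $W$. Under the assumptions of Sect. 3, a regular growth law $\|W\|_p\le C\,m(p)$ can be attained at N$^k$LO if and only if

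$$\int_1^\infty \frac{p^{2k-1}}{m(p)}\,dp<\infty. \tag{1}$$

At NNLO, the probability of a weight above $w$ can thus be made to fall like $\exp[-c\,(w/\ln^2w)^{1/4}]$ with no cut. No sampler shared by all bins gives an exponential tail.

Our generator builds on multi-channel sampling [11], channels derived from factorized phase spaces [12], and antenna-shaped generators [13]. Sampling from a majorant underlies tropical integration [14], and the random choice of a level is used for unbiased estimation in [15]. We treat mis-binning with theorems of tame geometry [16,17], a subject applied to amplitudes in [18].

Sect. 2 fixes the notation and Sect. 3 proves criterion (1). Sect. 4 bounds the matrix elements, Sect. 5 constructs the generator, and Sect. 6 discusses its use and limitations. All results are analytic; we report no numerical tests.

## 2 Subtraction and mis-binning

Each separately finite contribution to the N$^k$LO coefficient, $k\ge1$, has the form

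$$\sigma[J]=\int d\Phi\,F(\Phi),\qquad F(\Phi)=\sum_{l=0}^{A}T_l(\Phi)\,J(\Phi_l). \tag{2}$$

Here $\Phi_0=\Phi$ is the event and the other $\Phi_l$ are its counter-events. The terms $T_l$ include parton distributions and fiducial cuts. The function $J$, with $|J|\le1$, selects a bin. The measure contains $d\xi/\xi$ for each hadron beam and is restricted to the region where some $T_l\neq0$. We put $\overline T=\sum_l|T_l|$.

A sampling density is a function $g\ge0$ with $\int g\le1$. The missing probability corresponds to discarded points, which count as zero weights. For $W=F/g$,

$$\mathbb E|W|^p=\int d\Phi\,|F|^p g^{1-p}. \tag{3}$$

When a bin edge separates the $\Phi_l$, the terms in (2) no longer cancel. The integrand is then as large as an unsubtracted term, on a thin set that depends on the bin. We seek one $g$ that works for every $J$.

For a set of massless momenta we write $s_{ij}=2p_i\cdot p_j$ and $\tau=\min s_{ij}/\max s_{ij}$, with $i\ne j$. Positive constants $c,C$ may depend on the process, cuts and observable. They never depend on $\Phi$, on the sample size, or on the parameters $\epsilon$ and $p$.

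## 3 The sampling framework

### 3.1 Assumptions

"Subanalytic" means globally subanalytic: definable using polynomials and analytic functions restricted to compact boxes. A function is *constructible* if it is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. We assume the following.

- **(H1) Tameness.** The phase space has finite volume and a subanalytic density in subanalytic coordinates, and $F$ is constructible.
- **(H2) Convergence.** $\int|F|<\infty$.
- **(H3) Pole counting.** There are a subanalytic function $t$, with $0<t\le1$ almost everywhere, and sampling densities $g_\epsilon$, such that
$$\overline T\,t^{\epsilon}\le C\,\epsilon^{-2k}g_\epsilon\qquad(0<\epsilon\le1). \tag{4}$$

(H1) holds in standard tree-level calculations. The matrix elements are rational, the mappings are algebraic, and cuts on masses, transverse momenta and rapidities are semi-algebraic. Jet algorithms need $\Delta R$ only where it is below the jet radius, and there it is subanalytic. Interpolated parton distributions and couplings are piecewise analytic on compact ranges. The logarithms and dilogarithms of one-loop terms are constructible.

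(H2) is the defining property of a local subtraction. For antenna subtraction, $F$ must include the azimuthal average [1]. We assume no pointwise rate of cancellation.

(H3) is equivalent to $\int\overline T t^\epsilon\le C\epsilon^{-2k}$, so it says that no term diverges faster than the usual leading pole. We prove it, with explicit $g_\epsilon$, in Sect. 5.

We use two published results.

- **(S1)** For a constructible function and a measure with constructible density, the exponents $p$ for which the function is in $L^p$ form an open interval [16].
- **(S2)** Convergent parametric integrals of subanalytic functions are constructible [17].

Near $u=0^+$, a constructible function of one variable is a polynomial in $\ln u$ with convergent Puiseux series as coefficients. If it tends to zero, it therefore does so at least as fast as a power. By (S2), any subanalytic $f$ that is positive almost everywhere satisfies

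$$\operatorname{vol}\{f<u\}\le Cu^{\eta}\quad\text{for some }\eta>0. \tag{5}$$

**Lemma 1.** Assume (H1) and (H2), and let $f$ be as in (5). Then $\int|F|f^{-\delta}<\infty$ for some $\delta>0$.

*Proof.* By (S1), $F\in L^{p}$ for some $p>1$. By (5), $f^{-\delta}$ is in the conjugate space for small $\delta$. Apply Hölder's inequality. ∎

### 3.2 Moments and tails

Call $m:[1,\infty)\to(0,\infty)$ *regular* if it is nondecreasing and $m(2p)\le Cm(p)$. If $m$ also satisfies (1), we can define probabilities

$$\pi_j\propto\frac{2^{2kj}}{m(2^j)},\qquad j=0,1,2,\dots$$

Put $\Lambda=1+\ln(1/t)$. The sampler draws $j$ with probability $\pi_j$, draws $\Phi$ from $g_{2^{-j}}$, and discards the point if $2^j>\Lambda(\Phi)$. Its density is the finite sum

$$g(\Phi)=\sum_{2^j\le\Lambda(\Phi)}\pi_j\,g_{2^{-j}}(\Phi), \tag{6}$$

which does not involve $J$.

**Theorem 1.** Assume (H3), and let $m$ be regular and satisfy (1). For every $J$ for which (H1) and (H2) hold, the weight $W=F/g$ has mean $\sigma[J]$. Moreover, for some $\delta>0$ and all $p,L\ge1$,

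$$\|W\|_p\le C\,m(p),\qquad \mathbb P\big(|W|>C\,m(L)\big)\le Ce^{-\delta L}. \tag{7}$$

*Proof.* Given $\Phi$, choose $j$ with $2^j\le\Lambda<2^{j+1}$ and set $\epsilon=2^{-j}$. Then $t^\epsilon\ge e^{-2}$, so (4) gives

$$\overline T\le C\,2^{2kj}g_\epsilon\le C\,m(2^j)\,\pi_jg_\epsilon\le C\,m(\Lambda)\,g.$$

Thus $g>0$ wherever $F\ne0$, the weight is unbiased, and $|W|\le Cm(\Lambda)$.

Lemma 1 gives $\int|F|e^{\delta\Lambda}<\infty$ for some $\delta>0$. By regularity, for some $\beta$,

$$m(\Lambda)\le C\,m(p)(1+\Lambda/p)^\beta\le C\,m(p)\,e^{\delta\Lambda/p}.$$

Hence

$$\mathbb E|W|^p=\int|F|\,|W|^{p-1}\le\big(Cm(p)\big)^{p-1}\int|F|e^{\delta\Lambda},$$

which is the first bound. A weight above $Cm(L)$ requires $\Lambda>L$. Since $\mathbb E[\,|W|\,1_{\Lambda>L}]\le Ce^{-\delta L}$, Markov's inequality gives the second. ∎

The choice $m(p)=p^{2k}\ln^2(ep)$ gives, for large $w$,

$$\mathbb P(|W|>w)\le C\exp\!\big[-c\,(w/\ln^2w)^{1/(2k)}\big]. \tag{8}$$

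### 3.3 Optimality

Let $O$ be a bounded subanalytic observable. Let $W_y$ be the weight for the cumulative bin $J=\Theta(O-y)$. The edge $y$ ranges over an interval $Y$ that extends one unit beyond the range of $O$ on both sides. Define

$$\mathcal W(p)=\Big(\frac1{|Y|}\int_Ydy\;\mathbb E|W_y|^p\Big)^{1/p}.$$

Put $R=|T_0|$. Let $\Delta$ be the minimum of 1 and the distances $|O(\Phi_l)-O(\Phi)|$ over all $l\ge1$ with $T_l\ne0$. We make two further assumptions.

- **(L1)** $\Delta$ is subanalytic and positive almost everywhere on the support of $R$.
- **(L2)** $R\le C\tau^{-\nu}$ for some $\nu$, and $V(L)=\int_{\tau>e^{-L}}R$ lies between $cL^{2k}$ and $CL^{2k}$ for large $L$.

(L2) is the usual leading double logarithm of $k$-gluon emission [19]. (L1) excludes observables that some mapping preserves exactly.

If every counter-event differs from the event in its energy flow, (L1) holds for $O=\sum_iE_i\psi(\vec n_i)$ with almost every polynomial $\psi$ of sufficiently high fixed degree. Indeed, such polynomials separate energy flows of bounded multiplicity, and Fubini's theorem applies.

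**Theorem 2.** Assume (H1), (L1) and (L2). Every sampling density that is independent of $y$ and positive on the support of $R$ satisfies

$$\int_1^\infty\frac{p^{2k-1}}{\mathcal W(p)}\,dp<\infty,$$

where $1/\infty=0$.

*Proof.* Fix $\Phi$. As a function of $y$, the integrand $F$ is constant on the two intervals of length $\Delta$ adjacent to $O(\Phi)$. Its two values differ by $T_0$, so $\int dy\,|F|^p\ge\Delta(R/2)^p$. For any set $D$, Hölder's inequality and (3) then give

$$\int_DR\,\Delta^{1/p}\le\Big(\int\Delta R^pg^{1-p}\Big)^{1/p}\Big(\int_Dg\Big)^{1-1/p}\le C\,\mathcal W(p)\Big(\int_Dg\Big)^{1-1/p}. \tag{9}$$

By (L2), there is $b\ge2$ with $V(bL)-V(L)\ge cL^{2k}$ for large $L$. Take $p=b^j$ and the disjoint shells $D_j=\{b^j\le\ln(1/\tau)<b^{j+1}\}$.

By (5), the part of $D_j$ with $\Delta<e^{-Bp}$ contributes at most $Ce^{\nu bp-\eta Bp}$ to $\int R$. This is bounded for $B=\nu b/\eta$. On the rest of $D_j$ we have $\Delta^{1/p}\ge e^{-B}$. With $\gamma_j=\int_{D_j}g$, inequality (9) therefore gives, for large $j$,

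$$\frac{b^{2kj}}{\mathcal W(b^j)}\le C\gamma_j^{\,1-b^{-j}}\le C\,(2\gamma_j+2^{-j/2}).$$

The last step follows by treating $\gamma_j\ge2^{-j}$ and $\gamma_j<2^{-j}$ separately. The right side is summable because $\sum_j\gamma_j\le1$. Since $\mathcal W$ is nondecreasing, the integral converges. ∎

Suppose also that (H3) holds, and that (H1) and (H2) hold with $y$ as an extra integration variable. Theorem 1 then applies to $\mathcal W$. Hence **for regular $m$, the bound $\mathcal W(p)\le Cm(p)$ is attainable if and only if (1) holds.**

In particular, the exponent $1/(2k)$ in (8) cannot be increased. An exponential tail would give $\mathcal W(p)=O(p)$ and is impossible already at NLO.

## 4 Processes

### 4.1 Resolved configurations

We consider tree amplitudes of massless QCD, and their colour-ordered parts, with at most one local gauge-invariant colour-singlet vertex. This includes vector and Higgs bosons, and the currents that define the antenna functions of [2,3]. The singlet propagator and its decay to massless particles are assumed bounded within the cuts. Photons are counted as partons.

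Let $N$ be the number of external particles, and let $\theta_{ij}=|\vec n_i-\vec n_j|$, so that $s_{ij}=E_iE_j\theta_{ij}^2$. Choose a frame and units in which all external momenta have Euclidean norm at most $1/\kappa$, for a fixed $\kappa>0$. A configuration is *resolved*, with a set $U$ of unresolved final-state partons, if:

1. The incoming particles and the partons outside $U$ have $E\ge\kappa$. Partons outside $U$, including incoming ones, have pairwise $\theta\ge\kappa$.
2. Either there is a singlet vertex with $|q^2|\ge\kappa$, and $q$ is spacelike precisely when one parton is incoming; or there is no such vertex, two partons are incoming, and at least two outgoing partons lie outside $U$.

This expresses the requirement that the Born configuration is hard. For a collision we use the collider frame and its total energy as the unit.

### 4.2 A bound on the matrix elements

The next lemma is a uniform version of power counting in a physical gauge [20]. Its proof uses the light-front decomposition of propagators [21].

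**Lemma 2.** Fix $0<\theta_0<\kappa/N$. For each resolved configuration there is a forest $\mathcal F$ on the partons, with all edges shorter than $\theta_0$, such that

$$|\mathcal M|^2\le C\,B(U,\mathcal F),\qquad B(U,\mathcal F)=\prod_{i\in U}E_i^{-2}\prod_{e\in\mathcal F}\theta_e^{-2}. \tag{10}$$

Each tree of $\mathcal F$ contains at most one parton outside $U$, and $\mathcal F$ has at most $|U|$ edges.

*Proof.* We bound each diagram separately.

**Core and branches.** If there is a singlet vertex, the core of the diagram consists of that vertex and, for two incoming partons $a,b$, the path from it to the point where the paths from $a$ and $b$ meet. Lines in the core have $P^2\ge q^2\ge\kappa$. If there is no singlet, choose an outgoing parton $h\notin U$. The core is then the vertex where the paths joining $a$, $b$ and $h$ meet.

Every other line cuts off from the core a branch $S$ with at most one incoming parton. Let $P_S$ be its outgoing minus its incoming momentum, and put

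$$E_S=\sum_{i\in S}E_i,\qquad \mu_S^2=\sum_{i<j\in S}E_iE_j\theta_{ij}^2.$$

We claim that

$$\|P_S\|\ge cE_S,\qquad|P_S^2|\ge c\,\mu_S^2. \tag{11}$$

This is immediate if all partons in $S$ are outgoing. Otherwise $-P_S=p_a-P'$, where $P'$ is a sum of outgoing momenta. There is a bounded future null vector $\bar n$ with $\bar n\cdot(p_a-P')\ge c$:

- For two incoming partons take $\bar n=p_b$. The product is at least $p_b\cdot q$ or $p_b\cdot p_h$.
- For one incoming parton take $\bar n=q+xp_a$, with $q$ incoming and $x=-q^2/(2p_a\cdot q)$. The product is at least $-\bar n\cdot q=-q^2/2$.

This proves the first inequality in (11). It also shows that $z=\bar n\cdot P'/\bar n\cdot p_a\le1-c$. Decomposing $P'$ along $p_a$ and $\bar n$ gives $P'^2\le2z\,p_a\cdot P'$, and so

$$-P_S^2\ge2(1-z)\,p_a\cdot P'\ge c\sum_{i\in S}E_i\theta_{ia}^2.$$

The second inequality follows from $\theta_{ij}^2\le2\theta_{ia}^2+2\theta_{ja}^2$.

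**Gauge.** Let $n=(1,\vec n)$ be null. For a fixed $P$ and $c<1/3$, the directions with $|n\cdot P|<c\|P\|$ occupy at most a fraction $2c$ of the sphere. There are at most $2^N$ line momenta up to sign. Taking $c=2^{-N-2}$, we can choose $n$ so that $P^+\equiv n\cdot P$ obeys $|P^+|\ge c\|P\|$ on all lines. We use light-cone gauge with this $n$.

Put $v_P=P_\perp/P^+$ and $\bar P=P-P^2n/(2P^+)$. The propagator numerators are

$$\sum_\lambda\varepsilon_\lambda^\mu\varepsilon_\lambda^\nu+\frac{P^2n^\mu n^\nu}{(P^+)^2},\qquad \gamma\cdot\bar P+\frac{P^2\,\gamma\cdot n}{2P^+},$$

where $\varepsilon_\lambda=e_\lambda-(e_\lambda\cdot P/P^+)\,n$ for transverse unit vectors $e_\lambda$. We call the first terms propagating and the second terms instantaneous. The $\varepsilon_\lambda$ are bounded, and the spinors of $\bar P$ have norm at most $C\|P\|^{1/2}$.

We have $\varepsilon_\lambda(P)\cdot P'=\pm P'^+(v_{P'}-v_P)_\lambda$ and $2\bar P\cdot\bar P'=P^+P'^+|v_P-v_{P'}|^2$. Insert these in the three-gluon vertex, and in the spin sum of the squared quark vertex,

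$$4\big[\,2(\bar P\cdot\varepsilon)(\bar P'\cdot\varepsilon)+\bar P\cdot\bar P'\,\big].$$

A cubic vertex joining branches $A,B$ into $S$, with all three legs propagating, is then bounded by $CE_S|v_A-v_B|$. Here we used $v_S-v_A=(P_B^+/P_S^+)(v_B-v_A)$.

**Recursion.** In the current of a branch $S$, let $\alpha_S$ be the sum of the moduli of the coefficients of its propagating states. Let $\beta_S$ be the norm of its instantaneous part, divided by $E_S^{1/2}$ for a quark. Put $\gamma_S=\alpha_S+\beta_S$. External legs have $\alpha=1$ and $\beta=0$.

Bounding every other cubic contraction by $CE_S$, we find

$$\alpha_S\le\frac{CE_S}{\mu_S^2}\big(|v_A-v_B|\,\alpha_A\alpha_B+\beta_A\gamma_B+\gamma_A\beta_B\big),\qquad\beta_S\le\frac{C\gamma_A\gamma_B}{E_S}. \tag{12}$$

A quartic vertex joining $X,Y,Z$ gives $\alpha_S\le C\gamma_X\gamma_Y\gamma_Z/\mu_S^2$. It gives $\beta_S=0$, because all gluon currents are orthogonal to $n$.

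Define

$$w_S=\prod_{i\in S}E_i^{-1}\ \max_{\text{spanning trees on }S}\ \prod_e\theta_e^{-1}.$$

Let $d_{AB}$ be the least distance between partons of $A$ and $B$. Then $w_{A\cup B}\ge w_Aw_B/d_{AB}$. We prove $\gamma_S\le CE_Sw_S$ by induction. It holds for a single leg.

Let $\langle\cdot\rangle$ denote the average over $i\in A$, $j\in B$ with weights $E_iE_j$. For external momenta $|v_i-v_j|\le C\theta_{ij}$, and so $|v_A-v_B|\le C\langle\theta^2\rangle^{1/2}$. Since $\mu_S^2\ge E_AE_B\langle\theta^2\rangle$,

$$\frac{E_AE_B\,|v_A-v_B|}{\mu_S^2}\le\frac C{d_{AB}}.$$

This controls the first term in (12).

For disjoint $X,Y,Z\subset S$ we have $\mu_S^2\ge E_XE_Zd_{XZ}^2+E_YE_Zd_{YZ}^2$. The arithmetic–geometric mean inequality gives

$$\frac{E_XE_YE_Z}{E_X+E_Y}\le\frac12E_Z\sqrt{E_XE_Y}\le\frac{\mu_S^2}{4\,d_{XZ}d_{YZ}}. \tag{13}$$

As $E_X+E_Y\le E_S$, this controls the quartic vertex. It also controls $\beta_A\gamma_B$, and likewise $\gamma_A\beta_B$: if $\beta_A\ne0$, then $A=X\cup Y$ with $\beta_A\le CE_XE_Yw_Xw_Y/(E_X+E_Y)$, and we take $Z=B$. Finally, $\beta_S\le CE_Sw_Aw_B\le 2CE_Sw_S$. This completes the induction.

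**Conclusion of the proof.** The core is bounded, so the diagram is at most $C\prod_Sw_S$, with the product over the branches attached to the core. Take the diagram with the largest such bound. Delete from its forest all edges of length at least $\theta_0$, at a constant cost.

Each remaining tree has diameter below $N\theta_0<\kappa$, so it contains at most one parton outside $U$. There are thus at least as many trees as such partons, which leaves at most $|U|$ edges. ∎

Interferences obey the same bound by the Cauchy–Schwarz inequality.

## 5 Phase-space generation

### 5.1 The radiation block

Write $[dk]=d^3k/((2\pi)^32E)$ and

$$\varphi_\epsilon(x)=\tfrac12\big(1+\epsilon x^{\epsilon-1}\big),\qquad0<x\le1.$$

Fix two *anchor* momenta $\hat e_{1,2}=\frac12(1,0,0,\pm1)$ and put $\bar E=r+1$. We generate $r$ further massless momenta $\hat k_i$ as follows.

1. Choose uniformly one of the $2(r+2)^{r-1}$ forests that connect every particle to exactly one anchor.
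2. Draw each $E_i/\bar E$ from $\varphi_\epsilon$.
3. Moving outward from the anchors, draw each direction with $\theta^2/4$ from $\varphi_\epsilon$ and uniform azimuth, both relative to its parent.

By the matrix-tree theorem [22], the density with respect to $\prod_i[d\hat k_i]$ is

$$\rho_\epsilon=\frac{\det\mathcal L}{2(r+2)^{r-1}}\prod_{i=1}^r\frac{4\pi^2\,\varphi_\epsilon(E_i/\bar E)}{\bar E\,E_i}. \tag{14}$$

Here $\mathcal L_{ij}=-\varphi_\epsilon(\theta_{ij}^2/4)$ for $i\ne j$. The entry $\mathcal L_{ii}$ is the sum of $\varphi_\epsilon(\theta_{ij}^2/4)$ over all other particles $j$, including the anchors.

Suppose each tree of a forest $\mathcal F$ contains at most one anchor. Then $\mathcal F$ extends to a forest allowed in step 1. Use $\varphi_\epsilon\ge\epsilon x^{\epsilon-1}/2$ for the variables in $B(U,\mathcal F)$ and $\varphi_\epsilon\ge1/2$ for the others. For $E_i\le\bar E$ this gives

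$$\rho_\epsilon\ge c\,(\epsilon\,\tau^\epsilon)^{|U|+|\mathcal F|}\,B(U,\mathcal F), \tag{15}$$

since all $E_i$ and $\theta_{ij}^2$ are at least $c\tau$.

### 5.2 Antenna mappings

An antenna mapping sends $r+2$ massless momenta to two, $P_1$ and $P_2$. We require the properties of the standard mappings [3,23]:

- It is subanalytic and covariant under the group $G$ of Lorentz transformations and dilatations.
- An incoming parton keeps its direction, $P_a=x_ap_a$, with $0<x_a\le1$.
- It preserves the net antenna momentum $q$. For two incoming partons it preserves $q^2$, and the other final-state momenta are Lorentz transformed.

Choose two antenna momenta $p_1,p_2$ as anchors. Let $\hat k_i$ be the others, in the frame and units in which $(p_1,p_2)=(\hat e_1,\hat e_2)$. Put $\tilde s=2P_1\cdot P_2=|q^2|$.

**Lemma 3.** The measure factorizes as

$$d\Phi=d\tilde\Phi\;\mathcal J\prod_{i=1}^r[d\hat k_i],\qquad\mathcal J=\frac{s_{12}^{\,r+2}}{\tilde s^{\,2}}\prod_{\text{incoming}}x_a^2, \tag{16}$$

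where $d\tilde\Phi$ is the reduced phase space. A point is generated by mapping $(\hat e,\hat k)$ and then transforming its image to the given $(P_1,P_2)$, with uniform azimuth.

*Proof.* The group $G$ acts transitively on non-collinear pairs of future null vectors, with stabilizer $SO(2)$. Normalize its Haar measure $d\Gamma$ to project onto the invariant measure $[dp_1][dp_2]/s_{12}^2$. Under $(\Gamma,\hat k)\mapsto(\Gamma\hat e,\Gamma\hat k)$, the measure $d\Gamma\prod[d\hat k_i]$ projects onto $\prod[dp_i]/s_{12}^{r+2}$.

By covariance, $(P_1,P_2)=\Gamma H(\hat k)\hat e$ for some $H(\hat k)\in G$. Since $G$ is unimodular, $d\Gamma=d(\Gamma H)$. Hence

$$\prod_{i=1}^{r+2}[dp_i]=[dP_1][dP_2]\,\frac{s_{12}^{r+2}}{\tilde s^2}\prod_{i=1}^r[d\hat k_i].$$

For an incoming parton, $[dp_a]\propto E_a^2\,(d\xi/\xi)\,d\Omega$. Fixing its direction on both sides leaves the factor $x_a^2$. The integral over the other particles, with its momentum-conserving delta function, is unchanged. ∎

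To bound an antenna function $X$ with $r$ emissions, we choose the anchors as follows.

| Antenna | Anchors | Bound on the energies of the $\hat k_i$ |
|---|---|---|
| final–final | the pair with the largest $s_{ij}$ | $1$ |
| initial–final | $a$ and the parton with the largest $s_{aj}$ | $(r+2)/2$ |
| initial–initial | $a$ and $b$ | $1$ |

The bounds follow from $\hat E_i=(s_{1i}+s_{2i})/(2s_{12})$. In the initial–final case we also use $s_{ij}\le\sum_{j'}s_{aj'}$, which holds because $q^2<0$.

If the configuration at the end of a chain of mappings is resolved, its momentum fractions are at least $c$. Every $x_a$ in the chain is then at least $c$. It follows that $c\le\tilde s/s_{12}\le C$ in all three cases.

In the anchor frame the antenna is therefore a resolved configuration with $|U|=r$. The function $X$ is a squared tree amplitude or an interference, normalized by a power of $q^2$, and it has mass dimension $-2r$. Lemma 2 and (15) give

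$$X\,\mathcal J\,(\epsilon\tau^\epsilon)^{2r}\le C\rho_\epsilon. \tag{17}$$

### 5.3 Real and reduced matrix elements

A complete event is generated in four steps.

1. Draw the momentum fractions uniformly in $(0,1)$.
2. Choose uniformly a subset $I$ of the final state and two anchors outside it.
3. Generate $I$ with the radiation block, using the incoming momenta as its anchors.
4. Discard the point unless the remaining momentum $K$ is future timelike. Decay $K$ isotropically into two massless momenta. Insert the remaining particles with the radiation block and Lemma 3, using the mapping $P_1=K^2p_1/(2K\cdot p_1)$, $P_2=K-P_1$.

The density $G_\epsilon$ with respect to $d\Phi$ is the average, over the choices in step 2, of

$$8\pi\Big(\prod\xi\Big)\,\hat s^{-|I|}\,\rho_\epsilon^{(I)}\,\rho_\epsilon^{(K)}/\mathcal J. \tag{18}$$

**Lemma 4.** For a resolved configuration,
$$|\mathcal M|^2(\epsilon\tau^\epsilon)^{2|U|}\le CG_\epsilon. \tag{19}$$

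*Proof.* Take the forest of Lemma 2. Let $I$ consist of the outgoing partons in the trees of incoming partons.

For small $\theta_0$ we have $K^2\ge c_0$, with $c_0$ independent of $\theta_0$. This is clear if $K$ contains a timelike singlet or two partons outside $U$, or if $I$ is empty in an annihilation process. In deep-inelastic scattering with incoming lepton $\ell$, write $P_I=zp_a+y\ell+P_\perp$. Then $1-z\ge Q^2/\hat s$, while $y$ and $|P_\perp|$ are $O(\theta_0)$. Hence

$$K^2=(1-z)(1-y)\hat s-|P_\perp|^2\ge Q^2/2.$$

Choose as anchors the pair in $K$ with the largest invariant. Their energies and their separation are bounded below independently of $\theta_0$. For small enough $\theta_0$, they lie in different trees.

The transformations to the two anchor frames are bounded, so they change all energies and distances by bounded factors. The prefactors in (18) are bounded below. Apply (15) to both blocks and use $|\mathcal F|\le|U|$. ∎

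### 5.4 The complete generator

A term has *product form* if

$$|T_l|\le C\,X_1\cdots X_n\,|\mathcal M(\Phi_l)|^2,$$

where $X_i$ is the modulus of a tree-level antenna function with $r_i$ emissions, evaluated on the momenta entering the $i$-th mapping. Wherever $T_l\neq0$, the final configuration must be resolved with $|U|\le k-\sum_ir_i$. The real matrix element is the case $n=0$.

Bounded factors, including sector functions [24], are allowed. So is an initial subanalytic bijection of phase space that preserves the measure, such as an azimuthal rotation.

**Theorem 3.** If every term has product form, then (H3) holds with explicit densities $g_\epsilon$ and $t=\tau_*^{2k}$. Here $\tau_*$ is the least $\tau$ among the momentum sets entering all antenna functions and matrix elements.

*Proof.* For each term, generate $\Phi_l$ from $G_\epsilon$. Undo the mappings in reverse order using Lemma 3 and (14), with uniformly chosen anchors. Undo the initial bijection, if there is one, and discard unphysical points. The resulting density is $G_\epsilon$ times the product of the anchor averages of $\rho_\epsilon/\mathcal J$.

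Multiply (17) for each antenna by (19). The total power of $\epsilon\tau_*^\epsilon\le1$ is at most $2|U|+2\sum_ir_i\le2k$. Averaging the channels over $l$ therefore gives (4).

The function $\tau_*$ is subanalytic. It is positive almost everywhere, because by Lemma 3 the mapped momenta have absolutely continuous distributions. ∎

## 6 Using the generator

### 6.1 Combining results

With the density (6), runs can be combined by their plain mean. The third moment is finite, so the Berry–Esseen theorem applies, and the sample variance is consistent.

There is also a bound at every sample size. For independent centred variables $Z_i$ and $p\ge2$, the Rosenthal inequality in the form of [25] reads

$$\Big\|\sum_iZ_i\Big\|_p\le C_0\Big(\sqrt p\,\Big(\sum_i\mathbb EZ_i^2\Big)^{1/2}+p\,\big\|\max_i|Z_i|\big\|_p\Big),$$

with $C_0$ universal. For $\mathcal N$ samples, $\|\max_i|Z_i|\|_p\le e\|Z_1\|_{p+\ln\mathcal N}$. Theorem 1 and Markov's inequality then give, with probability at least $1-e^{-p}$,

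$$\big|\bar W-\sigma[J]\big|\le eC_0\sqrt{\frac{p\operatorname{Var}W}{\mathcal N}}+\frac{C\,p\,m(p+\ln\mathcal N)}{\mathcal N}. \tag{20}$$

For $m$ as in (8), mis-binning thus adds only a term of order $1/\mathcal N$, up to logarithms, to a Gaussian-type error.

### 6.2 Technical cuts and adaptive sampling

The theorems assume exact arithmetic, and an implementation may keep a cut $\tau>\tau_{\rm cut}$ to limit rounding errors. The bounds (7) then hold uniformly in the cut. By Lemma 1, the bias is $O(\tau_{\rm cut}^\delta)$.

The generator can also be mixed with a trained Vegas grid or flow, as in defensive sampling [26]. If a fixed fraction of the points comes from (6), all upper bounds persist with different constants.

### 6.3 Limitations

Convergence (H2) is an assumption on the subtraction scheme, and we do not prove it for individual processes. The constants are not evaluated, so we claim no numerical speed-up.

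Theorem 3 does not cover large-angle soft terms, partial-fractioned sub-antennae that are not bounded by a full antenna, or loop contributions. Theorem 1 applies to such terms whenever they obey the pole counting (H3). Their channels may then be taken proportional to $|T_l|t^\epsilon$, but we give no closed-form generator for them.

## 7 Conclusion

We have shown that a tame, convergent local subtraction with the usual pole counting needs neither a technical cut nor outlier rejection. A single sampling density gives unbiased weights with stretched-exponential tails in every bin. For observables that the mappings do not preserve, condition (1) characterizes the best attainable growth of the moments, and its exponent $2k$ is the order of the leading infrared pole. For terms of product form the density is explicit at every order.

## A Example: one unresolved variable

A toy model shows the mechanism exactly. On $0<x,\lambda<1$, take

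$$F_y=\frac{\Theta(x+\lambda-y)-\Theta(x-y)}{\lambda}.$$

Then $\int dy\,\mathbb E|W_y|^p=\int dx\,d\lambda\,\lambda^{1-p}g^{1-p}$.

- For $g=2\lambda$, the flat phase-space density of a soft parton, this diverges for $p\ge3/2$.
- For logarithmic sampling above a cut $\lambda_0$, the second moment is $(1-\lambda_0)\ln(1/\lambda_0)$, which diverges as the cut is removed.
- For any $g$, Hölder's inequality gives the lower bound $\big(\int_0^1\lambda^{1/p-1}d\lambda\big)^p=p^p$. Equality holds for $g=\lambda^{1/p-1}/p$.

One logarithmic variable thus costs one power of $p$ in the norm, and the best exponent is $\epsilon=1/p$. At N$^k$LO there are $2k$ such variables, and the mixture (6) serves all values of $p$ at once.
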